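\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\textsf{cost}}
\newcommand{\opt}{\textsf{opt}}
\newcommand{\best}{\textsf{best}}

\title{A Simple Approximation Scheme for Search Trees\\ with Laminar Two-Way Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a near-linear-time approximation scheme for minimum-cost search trees built from any laminar family of two-way tests, with arbitrary test costs. This problem, also called average-case search in trees, contains search by equality and less-than comparisons as a special case. The best ratio previously known was $3/2$, for unit costs only. We also prove that the problem is NP-complete even when all costs and all weights equal $1$. This settles an open question and rules out a fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. The scheme extends to classification, to vertex tests, and to Dasgupta's hierarchical-clustering objective on graphs of bounded treewidth. It rests on a structural theorem showing that different weight scales can be optimized independently at almost no loss.
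\end{abstract}

\section{Introduction}\label{sec: intro}

A static search tree is built once, from known query frequencies, and is judged by the expected cost of a search. When every node makes a three-way comparison, Knuth's dynamic program finds a best tree in $O(n^2)$ time~\cite{Knuth}. Programs branch two ways, though, and the two-way problem took much longer to solve. For trees made of equality and less-than tests, Anderson et al.~\cite{AKKL} gave an $O(n^4)$-time algorithm, assuming that every search succeeds. Chrobak, Golin, Munro and Young~\cite{CGMY} simplified it and removed the assumption.

The application behind that work, message dispatch~\cite{CC}, asks for more. A dispatcher can test whether an object belongs to a subclass, and its tests need not all cost the same. Equality tests form a \emph{laminar} family together with less-than tests, and also together with the subclass tests of a single-inheritance hierarchy: any two tested sets are nested or disjoint. Chrobak and Young~\cite{CY} use laminar families as a general setting for two-way trees.

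A laminar family is described by its inclusion tree, and a test asks on which side of an edge the query lies. The problem is therefore also known as \emph{average-case search in trees}. Equality and less-than tests give a caterpillar. For general trees, Cicalese et al.~\cite{CJLM11} proved NP-hardness using exponentially large weights. For unit costs, the approximation ratio has been lowered from a large constant~\cite{LM} to $2$~\cite{CJLM11}, then $1.62$~\cite{CJLM14}, then $3/2$~\cite{Hogemo}. To our knowledge, two basic questions have remained open. Can the optimum be approximated arbitrarily well? And is the problem still hard with small weights, in particular with equal weights~\cite{HBBPT,Hogemo}? We answer both.

\paragraph{Difficulties introduced by laminar tests.}
Earlier tests leave holes in the set of queries that reach a node, so a direct dynamic program has exponentially many subproblems. The algorithms in~\cite{AKKL,CGMY} avoid this because, on a caterpillar with unit costs, the holes in an interval can be taken to be its heaviest keys. In a general tree, each branch at a vertex may have been cut short in its own way, and no single number describes the holes. The known alternative is a dynamic program that is exponential in the height of the search tree. It gives a fully polynomial scheme for unit costs and bounded degree~\cite{CJLM11,CJLM14}, but a vertex of degree $d$ forces height at least $d$.

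\paragraph{Valid labelings.}
We dispense with these subproblems. Label each test with the total weight of the queries that reach it. The cost of the search tree is then a linear function of the labels. The labelings worth considering are characterized by one constraint per threshold $t$: performing the tests with labels above $t$ must leave only parts that are solved or weigh at most $t$ (Lemma~\ref{lemma: labels}). Any constant number of these constraints can be handled together. The difficulty is that the number of relevant thresholds is unbounded.

\paragraph{New results.}
Our structural theorem (Theorem~\ref{thm: bands}) says that the thresholds can be divided into \emph{bands} of constant size, and each band solved as if the others did not exist. Giving every test the largest label it receives in any band yields a nearly optimal tree. This leads to a $(1+\eps)$-approximation algorithm with running time
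\[
  n\cdot(\eps^{-1}\log n)^{O(1/\eps^2)}\cdot\log (2W),
\]
where $n$ is the size of the inclusion tree and $W$ is the total integer weight (Corollary~\ref{cor: scheme}). Degrees and test costs are arbitrary.

Our second result is that the problem is strongly NP-hard for unit costs, even if every test concerns one query or one of a collection of disjoint pairs (Theorem~\ref{thm: hard}). It follows that the problem is NP-complete when all weights are also $1$ (Corollary~\ref{cor: unweighted}). Hence the dependence on $1/\eps$ above cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$. We do not improve the time needed for exact optimization with equality and less-than tests; Atalig et al.~\cite{ACMSV} study that question.

\paragraph{Other related work.}
For unrestricted test families the problem is NP-hard~\cite{HR}, and the best achievable ratio is logarithmic~\cite{KPB,CPRAM}. With unit weights, search in a tree is the same as Dasgupta's hierarchical-clustering problem on that tree~\cite{Dasgupta,HBBPT}. There, recursive sparsest cuts give a constant ratio for arbitrary edge costs~\cite{ChCh}. When the tests are at vertices, there is an approximation scheme for unit costs~\cite{BK} and a $(4+\eps)$-approximation for arbitrary costs~\cite{Szy}.

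Several of our ingredients are known. Decomposing the cost by size thresholds appears in~\cite{RP,ChCh,Szy}. Averaging over the positions of band boundaries is the shifting technique~\cite{HM,Baker}; its use across scales is closest to Sitters' scheme for minimum latency~\cite{Sitters}. Rounding sums along a shallow decomposition follows Lampis~\cite{Lampis}. The reduction for diameter four in~\cite{CJLM11} also encodes choices by the way branches are searched. Ours obtains small weights by making the cost an explicit sum of nonnegative quadratic penalties.

\paragraph{Formal problem statement.}
An instance is a tree $G=(V,E)$ with $n\ge2$ vertices. Each edge $e$ has a cost $c_e\ge0$. Each vertex $v$ holds at most one query and has an integer weight $w_v\ge0$, which is zero if it holds none. Write $w(S)$ for the weight of a subgraph $S$, and let $W=w(G)\ge1$.

To represent a laminar family that separates all queries, create one vertex for each test and a root for the whole query set. Join each test to the smallest set properly containing it, by an edge with that test's cost. Place each query at the smallest set containing it.

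A connected subgraph is \emph{finished} if it holds at most one query. A \emph{search tree} for a connected subgraph $S$ is defined recursively. If $S$ is finished, it is a leaf. Otherwise it tests an edge $e$ of $S$, pays $c_e\,w(S)$, and continues with a search tree for each component of $S-e$. Its \emph{cost} is the total paid. Equivalently, the cost is the sum, over queries, of the query's weight times the cost of the tests made in finding it. Let $\opt$ be the minimum cost of a search tree for $G$.

\paragraph{The graph variant.}
This definition makes sense for any connected simple graph, where $S-e$ may have only one component. Sections~\ref{sec: algorithm} and~\ref{sec: bands} allow any such graph whose treewidth is bounded by a constant. The remarks in Section~\ref{sec: bands} show that this covers Dasgupta's objective.

\paragraph{Other kinds of search.}
A dispatcher needs only the class of the query, not its identity~\cite{CY}. Also, the analogue of a three-way comparison is a test at a vertex. The end of Section~\ref{sec: algorithm} extends the scheme to both settings.

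\section{The Approximation Algorithm}\label{sec: algorithm}

A \emph{labeling} is a function $\lambda:E\to\mathbb R_{\ge0}$, and its cost is $\cost(\lambda)=\sum_e c_e\lambda(e)$. Let $G[\lambda\le t]$ be the graph with vertex set $V$ and the edges of label at most $t$. Call $\lambda$ \emph{valid} if, for every real $t\ge0$, each component of $G[\lambda\le t]$ is finished or has weight at most $t$. Appendix~\ref{sec: labels} proves the following lemma.

\begin{lemma}\label{lemma: labels}
The minimum cost of a valid labeling is $\opt$. From a valid labeling $\lambda$, a search tree of cost at most $\cost(\lambda)$ can be built in $O(n\log n)$ time.
\end{lemma}

Fix $\eps\le1/2$ such that $1/\eps$ is an integer, and put
\[
  k=1/\eps^2,\qquad \theta=(1+\eps)^3,\qquad t_j=(1+\eps)^j\quad(j\in\mathbb Z).
\]
\emph{Band $\ell$} has the $k$ \emph{thresholds} $t_\ell,\dots,t_{\ell+k-1}$ and the $k+1$ \emph{labels} $0,t_{\ell+1},\dots,t_{\ell+k}$. A labeling $\mu$ is \emph{$\alpha$-valid for band $\ell$} if it uses only these labels and, for each threshold $t$ of the band, each component of $G[\mu\le t]$ is finished or has weight at most $\alpha t$. Let $\opt_\ell$ be the minimum cost of a $1$-valid labeling for band $\ell$. (One exists: give all edges the largest label.) Finally, let
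\[
  \Lambda=\{\ell\in\mathbb Z:\ \ell\ge-k-3,\ t_\ell<W\}.
\]
The algorithm has three steps.

\begin{enumerate}
\item For each $\ell\in\Lambda$, compute a labeling $\mu_\ell$ that is $\theta$-valid for band $\ell$ and costs at most $\opt_\ell$.
\item For each $s\in\{0,\dots,k-1\}$, set
\begin{equation}\label{eq: combine}
  \lambda_s(e)=\theta\cdot\max\{\mu_\ell(e):\ \ell\in\Lambda,\ \ell\equiv s \pmod k\}.
\end{equation}
\item Convert the cheapest $\lambda_s$ into a search tree by Lemma~\ref{lemma: labels}.
\end{enumerate}

Step 1 is a dynamic program over a hierarchy of edge sets. A vertex \emph{touched} by an edge set $C$, meaning incident to an edge of $C$, is a \emph{boundary} vertex of $C$ if it is also incident to an edge outside $C$. Otherwise it is an \emph{interior} vertex. Appendix~\ref{sec: regions} derives the next lemma from known results.

\begin{lemma}\label{lemma: regions}
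In $O(n)$ time one can build a rooted binary tree, with $h=O(\log n)$ levels and with the edges of $G$ as leaves, such that the set of edges below any node has at most $\kappa=O(1)$ boundary vertices.
\end{lemma}

Call these edge sets \emph{regions}. Fix a band and let $\delta=\eps/h$. For each threshold $t$ of the band, the \emph{adjusted weight} of $v$ is $\max\{w_v,\eps t/n\}$. To \emph{round} a number means to round it up to the set
\[
  \Gamma_t=\{0,\infty\}\cup\big\{(\eps t/n)(1+\delta)^i:\ i\in\mathbb Z_{\ge0},\ (\eps t/n)(1+\delta)^i\le\theta t\big\}.
\]

Given a labeling of a region $C$, let $C_t$ consist of the vertices touched by $C$ and the edges of $C$ with label at most $t$. A component of $C_t$ is \emph{open} if it contains a boundary vertex of $C$, and \emph{closed} otherwise. Closed components cannot grow in larger regions.

We assign \emph{estimates} to components from the bottom up. If $C$ is a single edge, the estimate of a component is the rounded total adjusted weight of its interior vertices. If $C$ has children $C'$ and $C''$, consider a component of $C_t$ that is not closed in either child. It is a union of open components of $C'_t$ and $C''_t$. Add their estimates, add the adjusted weights of its vertices that are interior to $C$ but to neither child, and round. When a component first becomes closed, it \emph{fails} if it is unfinished and its estimate is $\infty$.

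The \emph{signature} of a labeling of $C$ records, for each of the $k$ thresholds:
\begin{itemize}
\item the partition of the boundary vertices among the open components;
\item the estimate of each open component;
\item the number of queries at the interior vertices of each open component, capped at $2$.
\end{itemize}
The signatures of $C'$ and $C''$ determine the signature of $C$, and also whether any component fails at $C$. Let $\best(C,\sigma)$ be the minimum cost of a labeling of $C$, using the band's labels, that has signature $\sigma$ and no failure at or below $C$. It obeys the following recurrence, where an empty minimum is $\infty$.

\begin{enumerate}[(a)]
\item If $C=\{e\}$, then $\best(C,\sigma)$ is the minimum of $c_e x$ over labels $x$ that give signature $\sigma$ without a failure.
\item Otherwise $\best(C,\sigma)$ is the minimum of $\best(C',\sigma')+\best(C'',\sigma'')$ over pairs $\sigma',\sigma''$ that give signature $\sigma$ without a failure at $C$.
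\end{enumerate}

The root has no boundary vertices, so it has only one signature. Let $\mu_\ell$ be a labeling attaining the minimum there.

\paragraph{Correctness.}
Consider a component that receives an estimate at a region of height $i$, where leaves have height $1$. Let $x$ be the total adjusted weight of its interior vertices. By induction on $i$, its estimate is at least $x$, and is at most $(1+\delta)^i x$ whenever $(1+\delta)^i x\le\theta t$.

Each component of $G[\mu\le t]$ first becomes closed at exactly one region, where all its vertices are interior. If it does not fail, it is finished or weighs at most $\theta t$. So $\mu_\ell$ is $\theta$-valid.

Conversely, a component of weight at most $t$ has adjusted weight at most $(1+\eps)t$, and
\[
  (1+\delta)^h(1+\eps)t\le e^{\eps}(1+\eps)t\le\theta t.
\]
Its estimate is therefore finite. So no $1$-valid labeling has a failure, and $\cost(\mu_\ell)\le\opt_\ell$.

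Thus Step 1 does what is required. By Theorem~\ref{thm: bands} in Section~\ref{sec: bands}, the resulting search tree costs at most $(1+\eps)^5\opt$.

\paragraph{Running time.}
Each set $\Gamma_t$ has $O(\eps^{-1}\log n\,\log(n/\eps))$ elements. Since $\kappa$ is constant, a region has $(\eps^{-1}\log n)^{O(k)}$ signatures, and the same bound covers the work of trying all pairs of them. There are $O(n)$ regions and $O(k+\eps^{-1}\log W)$ bands. Rescaling $\eps$ gives our main result.

\begin{corollary}\label{cor: scheme}
For $0<\eps\le1/2$, a search tree of cost at most $(1+\eps)\opt$ can be computed deterministically with $n\,(\eps^{-1}\log n)^{O(1/\eps^2)}\log(2W)$ arithmetic operations. This holds for all trees, and for graphs of bounded treewidth, with arbitrary test costs.
\end{corollary}

All numbers involved have polynomial length. Since $2k\log\log n\le k^2+(\log\log n)^2$, the bound is also at most $2^{O(1/\eps^4)}n^{1+o(1)}\log(2W)$.

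\paragraph{Extension to classification.}
Suppose we are given $m$ classes of queries, possibly overlapping, and call a subgraph finished if one class contains all its queries. A vertex may now hold several queries, provided they share a class. Apart from the time bound, the proofs of Lemma~\ref{lemma: labels} and Theorem~\ref{thm: bands} use only two facts about finished subgraphs: single vertices are finished, and connected subgraphs of finished subgraphs are finished. Both still hold.

The dynamic program now also \emph{colors} each vertex with a class containing its queries. A closed component fails if it is not monochromatic and its estimate is $\infty$. A signature records the colors of the boundary vertices, and replaces each query count by a bit saying whether the component is monochromatic. Two signatures are combined only if their colors agree on shared vertices.

Monochromatic components are finished, so the output is still $\theta$-valid. Conversely, given a $1$-valid labeling, the finished components at its $k$ thresholds form a laminar family of vertex sets. Color each maximal member with one class containing its queries. Then all finished components are monochromatic, and nothing fails. So Corollary~\ref{cor: scheme} holds with an extra factor $m^{O(1)}$ in the time, plus polynomial time to check which nodes of the final tree are finished.

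\paragraph{Extension to vertex tests.}
Here a search tree for $S$ tests a vertex $v$, pays $c_v\,w(S)$, and continues in each component of $S-v$, until nothing remains. Put the labels on vertices, let $G[\lambda\le t]$ be the subgraph induced by labels at most $t$, and regard no component as finished. The proofs of Lemma~\ref{lemma: labels} and Theorem~\ref{thm: bands} apply with vertices in place of edges.

In the dynamic program, $C_t$ keeps only the vertices of label at most $t$ and the edges of $C$ between them. Signatures also record the labels of boundary vertices, and these must agree when regions are combined. A vertex's label is paid for when the vertex becomes interior. This multiplies the number of signatures by $(k+1)^\kappa$, so Corollary~\ref{cor: scheme} holds unchanged.

\section{Statement and Proof of Theorem~\ref{thm: bands}}\label{sec: bands}

\begin{theorem}\label{thm: bands}
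For each $\ell\in\Lambda$, let $\mu_\ell$ be any labeling that is $\theta$-valid for band $\ell$ and costs at most $\opt_\ell$. Define $\lambda_0,\dots,\lambda_{k-1}$ by~\eqref{eq: combine}. Then:
\begin{enumerate}[(i)]
\item Every $\lambda_s$ is valid.
\item Some $\lambda_s$ costs at most $(1+\eps)^5\opt$.
\end{enumerate}
\end{theorem}

\begin{proof}
The idea is that raising labels only splits components, so solutions for different bands never interfere. A band does pay again for edges that higher bands have already cut. It pays at its own scale, however, and for most positions of the band boundaries this is negligible.

\smallskip\noindent\emph{Part (i).}
Fix $s$, and let $\ell_0$ be the least element of $\Lambda$ congruent to $s$ modulo $k$. Then $-k-3\le\ell_0\le-4$. Let $K$ be a component of $G[\lambda_s\le t]$. If $t\ge W$ there is nothing to prove, so assume $t<W$.

Let $j$ be the largest integer $j\ge\ell_0$ with $t_j\le t/\theta$, or let $j=\ell_0$ if there is none. As $t_j<W$, it is a threshold of some band $\ell\in\Lambda$ with $\ell\equiv s\pmod k$. Each edge $e$ of $K$ has $\mu_\ell(e)\le t/\theta$. Since $\mu_\ell(e)$ is zero or a power of $1+\eps$, this implies $\mu_\ell(e)\le t_j$.

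Hence $K$ lies in a component of $G[\mu_\ell\le t_j]$, and so $K$ is finished or $w(K)\le\theta t_j$. If $t_j\le t/\theta$, the latter gives $w(K)\le t$. Otherwise $j=\ell_0$, and it gives $w(K)\le\theta t_{-4}<1$, so $w(K)=0\le t$.

\smallskip\noindent\emph{Part (ii).}
By Lemma~\ref{lemma: labels}, there is a valid labeling of cost $\opt$. Round its positive labels up to powers of $1+\eps$. The result $\lambda$ is valid and costs at most $(1+\eps)\opt$. For each $\ell\in\Lambda$ define
\[
  \nu_\ell(e)=
  \begin{cases}
    0 & \text{if }\lambda(e)\le t_\ell,\\
    \min\{\lambda(e),\,t_{\ell+k}\} & \text{otherwise.}
  \end{cases}
\]
For every threshold $t$ of band $\ell$ we have $G[\nu_\ell\le t]=G[\lambda\le t]$. So $\nu_\ell$ is $1$-valid for that band, and $\cost(\mu_\ell)\le\cost(\nu_\ell)$.

An edge with $\lambda(e)=0$ has label $0$ in every $\nu_\ell$. Suppose $\lambda(e)=t_j$. Then $\nu_\ell(e)$ equals $0$ for $\ell\ge j$, equals $t_j$ for $j-k\le\ell<j$, and equals $t_{\ell+k}$ for $\ell<j-k$. Therefore
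\begin{equation}\label{eq: charge}
  \sum_{\ell\in\Lambda}\nu_\ell(e)\;\le\;k\,t_j+\sum_{i<j}t_i\;=\;(k+1/\eps)\,t_j\;=\;k(1+\eps)\lambda(e).
\end{equation}
Bounding each maximum in~\eqref{eq: combine} by a sum gives
\begin{align*}
  \sum_{s=0}^{k-1}\cost(\lambda_s)
  &\le\theta\sum_{\ell\in\Lambda}\cost(\mu_\ell)
  \le\theta\sum_{\ell\in\Lambda}\cost(\nu_\ell)\\
  &\le\theta k(1+\eps)\cost(\lambda) && \text{by~\eqref{eq: charge}}\\
  &\le k(1+\eps)^5\opt.
\end{align*}
One of the $k$ terms on the left is at most $(1+\eps)^5\opt$.
\end{proof}

\paragraph{Remarks.}
The analysis needs several thresholds per band. With one threshold per band, the same calculation gives at best $(1+\eps)(1+1/\eps)\ge4$, even if every band is solved exactly.

\smallskip
In Dasgupta's problem~\cite{Dasgupta} one seeks a binary hierarchy of clusters on $V$. An edge $e$ pays $c_e$ times the size of the smallest cluster containing both its ends. The optimum equals our $\opt$ when every vertex holds a query of weight $1$.

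Indeed, the vertex sets arising in a search tree form a hierarchy of no greater cost. Conversely, given a hierarchy, label each edge with the size of that smallest cluster. Clusters that intersect are nested, so a component of $G[\lambda\le t]$ with at least two vertices lies within one cluster of size at most $t$. The labeling is thus valid, and Lemma~\ref{lemma: labels} applies. So Corollary~\ref{cor: scheme} is an approximation scheme for Dasgupta's objective on edge-weighted graphs of bounded treewidth.

\section{Statement and Proof of Theorem~\ref{thm: hard}}\label{sec: hard}

In this section every test costs $1$ and every vertex holds a query. A \emph{short spider} is a tree consisting of a center with paths of length one or two attached to it. We call these paths \emph{hairs} and \emph{legs}, respectively.

\begin{theorem}\label{thm: hard}
Deciding whether $\opt$ is at most a given integer is NP-complete for short spiders with unit costs and positive integer weights of magnitude $O(n^3)$.
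\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from three-dimensional matching~\cite{GJ}. Given are disjoint sets $U_1,U_2,U_3$ of size $r$, and $M$ triples from $U_1\times U_2\times U_3$. The question is whether some $r$ triples cover all elements. We may assume that every element is in a triple, so $r\le M$.

Each leg will offer a binary choice. We choose the weights so that the terms of the cost that are linear in these choices cancel. What remains is one penalty for miscounting an element and another for using a triple inconsistently.

\medskip\noindent\emph{The cost of a search tree.}
Give the center weight $1$. Suppose each leg has an outer vertex of weight $a$ and an inner vertex of weight $b<a$, and write $z=a+b$. Follow the search for the center. Each test on it detaches a \emph{piece}. A hair is detached as one piece. A leg is either \emph{whole}, detached as one piece of weight $z$, or \emph{split}, detached as a piece of weight $a$ and later a piece of weight $b$.

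Queries in the $i$th piece undergo $i$ tests, plus one more if the piece is a whole leg. The center undergoes one test per piece. For a given set $X$ of split legs, it is therefore best to detach the pieces by decreasing weight, which is possible because $a>b$. Let $N_X(t)$ count the pieces of weight greater than $t$, and let $H$ be the number of hairs and legs. The minimum cost with split set $X$ is
\begin{equation}\label{eq: spider}
  F(X)=\int_0^\infty\frac{N_X(t)(N_X(t)+1)}2\,dt+H+|X|+\sum_{\text{legs}\notin X}z,
\end{equation}
and $\opt=\min_X F(X)$.

\medskip\noindent\emph{The construction.}
Number the elements $1,\dots,3r$, with $U_3$ first, then $U_2$, then $U_1$. Let $\beta=200M^2$, and put $b(p)=\beta+2p$ for each element $p$. Thus $\beta<b(p)\le\beta+6M<5\beta/4$.

The \emph{demand} $d(p)$ is $1$ for $p\in U_1\cup U_3$. For $p\in U_2$ it is one less than the number of triples containing $p$. The demands sum to $M+r\le2M$. Define
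\[
  D(t)=\sum_{p:\,b(p)>t}d(p),\qquad
  \Psi_i(b)=1+\int_0^b\big(i+D(t)+\tfrac12\big)\,dt.
\]
For even $b$, $\Psi_i(b)$ is an integer, and $\Psi_{i+1}(b)=\Psi_i(b)+b$. For $1\le i\le5M$ and $\beta\le b'\le b\le\beta+6M$,
\begin{equation}\label{eq: small}
  b-b'\;\le\;\Psi_i(b)-\Psi_i(b')\;\le\;6M(7M+\tfrac12)\;<\;\beta/4.
\end{equation}

Index the triples by $j=0,\dots,M-1$. For triple $j$, say $(p_1,p_2,p_3)$, create three legs and two hairs, so that $H=5M$. Leg $i$ \emph{belongs to} $p_i$ and has inner weight $b_i=b(p_i)$; note that $b_1>b_2>b_3$. Its outer weight is $a_i=z_i-b_i$, where
\[
  z_1=\Psi_{5j+1}(b_2),\qquad z_2=z_1+b_2-1,\qquad z_3=z_2+b_3-1.
\]
The hairs have weights $g=a_1+\eta$ and $g'=z_3-\eta'$, where
\[
  \eta=\Psi_{5j+1}(b_1)-\Psi_{5j+1}(b_2),\qquad
  \eta'=\Psi_{5j+2}(b_2)-\Psi_{5j+2}(b_3)-1.
\]
All weights are integers of magnitude $O(M^3)$, and $n=8M+1$.

Associate with each leg the interval $I=[a,z)$, of length $b$. By~\eqref{eq: small}, $0<\eta,\eta'<\beta/4$, so within a triple
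\begin{equation}\label{eq: order}
  a_1<g<a_2=z_1-1<z_1<a_3=z_2-1<z_2<g'<z_3.
\end{equation}
In particular, $I_2$ overlaps each of $I_1$ and $I_3$ in length $1$, while $I_1$ and $I_3$ are disjoint.

Again by~\eqref{eq: small}, $z_1$ exceeds $\Psi_{5j+1}(\beta)=1+(5j+M+r+\frac32)\beta$ by an amount in $[0,\beta/4)$. So $z_1$ grows by more than $19\beta/4$ from each triple to the next. A triple's intervals lie within $[z_1-5\beta/4,\,z_1+5\beta/2]$, which has length $15\beta/4$. Hence different triples occupy disjoint ranges, increasing with $j$. Also, every $a$ exceeds $9\beta/4$, and so exceeds every $b$.

\medskip\noindent\emph{The penalties.}
Fix $X$. Let $B(t)$ count the legs in $X$ with $b>t$, and let $A(t)$ count the legs in $X$ with $t\in I$. Then $N_X=N_\emptyset+B-A$. Wherever $B>0$, we have $A=0$ and $N_\emptyset=H$. So~\eqref{eq: spider} gives
\[
  F(X)-F(\emptyset)=\int\Big(HB+\frac{B(B+1)}2\Big)+\int\Big(\frac{A(A-1)}2-N_\emptyset A\Big)+\sum_{\text{legs}\in X}(1-z),
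\]
with integrals over $[0,\infty)$. Substitute $B(B+1)/2=(B-D)^2/2+(D+\frac12)B-D^2/2$, and let $F^*=F(\emptyset)-\frac12\int D^2$, which is an integer. Then
\begin{equation}\label{eq: penalty}
  F(X)=F^*+\frac12\int(B-D)^2+\int\frac{A(A-1)}2+\sum_{\text{legs}\in X}\xi,
\end{equation}
where, for each leg,
\[
  \xi=\Psi_0(b)+\int_I(H-N_\emptyset)-z.
\]

We claim that $\xi=0$ for every leg. In the range of triple $j$, the value $H-N_\emptyset(t)$ is $5j$ plus the number of $g,z_1,z_2,g',z_3$ that are at most $t$. By~\eqref{eq: order}, its integrals over $I_1$, $I_2$ and $I_3$ are
\[
  5jb_1+(b_1-\eta),\qquad (5j+1)b_2+(b_2-1),\qquad (5j+2)b_3+(b_3-1)+\eta'.
\]
Using $z_2=\Psi_{5j+2}(b_2)-1$, we obtain
\begin{align*}
  \xi_1&=\Psi_{5j+1}(b_1)-\eta-z_1=0,\\
  \xi_2&=\Psi_{5j+2}(b_2)-1-z_2=0,\\
  \xi_3&=\Psi_{5j+2}(b_3)+\eta'+b_3-1-z_3=z_2+b_3-1-z_3=0.
\end{align*}

Both integrals in~\eqref{eq: penalty} are nonnegative. Hence $\opt\le F^*$ if and only if some $X$ makes both vanish, that is, satisfies these two conditions:
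\begin{enumerate}[(a)]
\item For each element $p$, exactly $d(p)$ of the legs belonging to $p$ are split.
\item No triple has its second leg split together with its first or third.
\end{enumerate}

Given a perfect matching, split the first and third legs of the matched triples, and the second legs of all other triples. This satisfies (a) and (b).

Conversely, suppose (a) and (b) hold. By (a), exactly $r$ triples have a whole second leg, and they cover $U_2$. By (b), every split first or third leg lies in one of these triples. By (a), every element of $U_1\cup U_3$ has such a leg. So these $r$ triples form a perfect matching.
\end{proof}

\begin{corollary}\label{cor: unweighted}
The problem is NP-complete on trees of diameter at most $6$ with all costs and all weights equal to $1$. So is Dasgupta's problem on unweighted trees. Unless $\mathrm{P}=\mathrm{NP}$, neither has a fully polynomial approximation scheme.
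\end{corollary}

\begin{proof}
Take the spider from Theorem~\ref{thm: hard}, attach $w_v-1$ new leaves to each vertex $v$, and set all weights to $1$. The new tree has polynomial size and diameter at most $6$.

Suppose a search tree tests a new edge, detaching a leaf $u$, and next tests an old edge, splitting the remainder into $S_1$ and $S_2$. Let $S_1$ be the part containing $u$'s neighbor. Testing the old edge first, and then the new edge within $S_1\cup\{u\}$, changes the cost by $1-|S_2|\le0$. It also reduces the number of pairs in which a new test is an ancestor of an old one. So some optimal search tree has no such pair.

In that tree the old tests form a search tree for the weighted spider, with the same cost as there. They leave a star on $w_v$ vertices for each $v$, which costs $2+3+\dots+w_v$ in any order. The two optima thus differ by $\sum_v(w_v(w_v+1)/2-1)$.

The claim about Dasgupta's problem follows from the remarks in Section~\ref{sec: bands}. Finally, the optimum of an unweighted instance is an integer less than $n^2$, so a $(1+1/n^2)$-approximation is exact.
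\end{proof}

\paragraph{Remarks.}
For the smallest instance, $M=r=1$, the legs $(a,b)$ are $(507,206)$, $(712,204)$ and $(915,202)$, and the hairs weigh $512$ and $1111$. Here $F(\emptyset)=14250$ and $F^*=13844$. Splitting legs 1 and 3 costs exactly $13844$. Splitting legs 1 and 2 costs $13846$, with each penalty in~\eqref{eq: penalty} contributing $1$.

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{lemma: labels}}\label{sec: labels}

\begin{proof}
Given a search tree, let $\lambda(e)=w(S)$ if $e$ is tested in the subgraph $S$, and let $\lambda(e)=0$ if $e$ is never tested. No edge is tested twice, so $\cost(\lambda)$ equals the cost of the search tree.

Fix $t\ge0$. Weights do not increase going down the search tree, so the tests made in subgraphs of weight greater than $t$ form a top portion of it. Performing exactly these tests leaves $G[\lambda\le t]$. Each component is a subgraph at which that portion stops, so it is finished or weighs at most $t$. Thus $\lambda$ is valid.

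Conversely, let $\lambda$ be valid. In each unfinished subgraph $S$, test an edge $e$ of largest label. Then $S$ lies within a component of $G[\lambda\le\lambda(e)]$. That component is unfinished because $S$ is, so $w(S)\le\lambda(e)$. The test therefore pays at most $c_e\lambda(e)$, and the whole search tree costs at most $\cost(\lambda)$.

To build this tree, sort the $O(n)$ edges by label and insert them in increasing order, maintaining components with a union--find structure. Each insertion creates a node for the resulting component. Its children are the one or two components that contained the edge's ends. Finally, discard everything below finished nodes. This takes $O(n\log n)$ time.
\end{proof}

\section{Proof of Lemma~\ref{lemma: regions}}\label{sec: regions}

\begin{proof}
For fixed $\tau$, a graph of treewidth at most $\tau$ has a rooted binary tree decomposition with $O(n)$ nodes, depth $O(\log n)$, and bags of at most $\kappa=3\tau+3$ vertices. It can be computed in $O(n)$ time~\cite{Bod,BH}. Assign each edge of $G$ to one bag containing both its ends.

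Process the bags from the bottom up. At a bag, unite the regions of its children, and then add the edges assigned to the bag one at a time, ignoring empty sets. Each bag adds $O(\kappa^2)$ levels, so there are $O(\log n)$ levels in all.

Consider a region formed at some bag, and one of its boundary vertices $v$. Then $v$ occurs in a bag at or below this one. It also has an edge outside the region, and that edge is assigned either to this bag or to a bag outside its subtree. The bags containing $v$ form a connected subtree, so this bag contains $v$. Hence every such region has at most $\kappa$ boundary vertices. A single edge has at most two.
\end{proof}

\end{document}
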